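\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{claim}{\sc Claim}[theorem]
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\se}{\subseteq}
\newcommand{\oP}{\mathbb{P}}

\title{A Canary Tree from a Ladder System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mekler and Shelah showed that ZFC $+$ GCH does not decide whether there
is a canary tree. We give a short proof of their theorem. The tree is
read off from a club guessing ladder system, and the forcing adds only
that system and one club for each stationary set.

\medskip\noindent
{\em 2020 Mathematics Subject Classification.} Primary 03E35; Secondary
03E05.
\end{abstract}

Let $T$ be a tree of size $2^{\aleph_0}$ without uncountable branches.
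It is called a {\em canary tree} if it acquires an uncountable branch in
every extension of the universe which has the same reals and in which
some stationary subset of $\omega_1$ ceases to be stationary. The notion
is due to Mekler and Shelah \cite{MS}, who proved that the existence of
such a tree is independent of ZFC $+$ GCH. Under CH a canary tree exists
exactly when the non-stationary ideal on $\omega_1$ is
$\Delta_1$-definable with parameters from ${\rm H}(\omega_2)$
(\cite{MV}).

The purpose of this note is to simplify the difficult half of the
independence proof, the construction of a model of GCH with a canary
tree. The other half is already short, and we include the argument of
\cite{MS} for it.

For $S\se\omega_1$ let $T_S$ be the tree of countable subsets of $S$
which are closed in $\omega_1$, ordered by end-extension. For stationary
$S$ this is the forcing of \cite{BHK} for shooting a club through $S$.
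The construction in \cite{MS} adds a generic subtree of
${}^{<\omega_1}\omega_1$ and then, for each stationary costationary $S$,
an order preserving map from $T_S$ into that subtree. A condition is a
countable partial map, with values among special nodes depending on $S$,
together with a set of nodes which the map must avoid. Hyttinen and
Rautila \cite{HR} corrected an error in that proof and extended the
theorem to larger cardinals. Their forcing was analysed further by Cox
and L\"ucke \cite{CL}. Friedman, Wu and Zdomskyy \cite{FWZ} forced over
$L$ the $\Delta_1$-definability of the non-stationary ideal on any given
successor cardinal. These results are surveyed in \cite{Lu}.

Here we treat only $\omega_1$, and we force neither a tree nor maps.
Theorem~\ref{criterion} shows that a single club can do the work of a map
defined on all of $T_S$. So the conditions are closed sets of ordinals,
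and one argument shows both that no reals are added and that the tree has
no uncountable branch. The order preserving maps still exist in the
model, and are given by a formula.

The general plan is taken from \cite{MS}: add a generic object, follow it
by a countable support iteration, and choose the value of the object at
$N\cap\omega_1$ after building a generic sequence for a countable model
$N$. Our iterand is a restricted form of the familiar forcing against
club guessing, which goes back to Shelah (see \cite{Sh}). Abraham and
Shelah \cite{AS} controlled the guessing properties of ladder systems to
obtain a different definability result. The new ingredient is the
criterion in Theorem~\ref{criterion}. Apart from basic forcing, we quote
only the standard theorems on iterations of proper posets, which are
stated in Section~2.

\section{The Canary Tree and Ladder Systems}

A {\em ladder} on a countable limit ordinal $\delta$ is a cofinal subset
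of $\delta$ of order type $\omega$. A {\em ladder system} is a sequence
$\bar L=\langle L_\delta\colon\delta\in\lim(\omega_1)\rangle$ in which
each $L_\delta$ is a ladder on $\delta$.

\medskip\noindent
{\sc Definition.} A ladder system $\bar L$ {\em tests stationarity} if
\begin{enumerate}
\item[(a)] every club contains some $L_\delta$, and
\item[(b)] for every stationary $E\se\omega_1$ there is a club $D$ such
that every $L_\delta$ contained in $D$ meets $E$.
\end{enumerate}

Clause (a) is club guessing. In its presence a club $D$ as in (b)
certifies that $E$ is stationary: for any club $C$, some $L_\delta$ lies
in $C\cap D$, and so $C$ meets $E$.

\begin{theorem}
\label{criterion}
If some ladder system tests stationarity, then there is a canary tree
$T$. Moreover, for every costationary $S$ there is an order preserving
injection of $T_S$ into $T$.
\end{theorem}

\proof Let $T$ consist of the pairs $(c,d)$ of countable closed subsets
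of $\omega_1$ such that $c$ and $d$ have the same order type and
$c\cap d$ contains no $L_\delta$. Order $T$ by end-extension in both
coordinates. A predecessor of $(c,d)$ is determined by its order type, so
$T$ is a tree. Its size is at most $\aleph_1^{\aleph_0}=2^{\aleph_0}$,
and the pairs $(x\cup\{\omega\},\,(\omega,\omega+\omega])$, for infinite
$x\se\omega$, show that equality holds.

Suppose $T$ has an uncountable branch. The unions of its first and of its
second coordinates are clubs, and by (a) their intersection contains some
$L_\delta$. Then $L_\delta\se c\cap d$ for any node $(c,d)$ of the branch
with $\max c,\max d\geq\delta$. This contradicts the definition of $T$.

Let $E$ be stationary, let $S=\omega_1\setminus E$, and take $D$ as in
(b). For $c\in T_S$ let $D_c$ be the initial segment of $D$ with the same
order type as $c$. This order type is not a limit ordinal, so $D_c$ is
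closed. By (b), $S\cap D$ contains no $L_\delta$. Hence
$$c\mapsto(c,D_c)$$
is an order preserving injection of $T_S$ into $T$.

Finally, consider an extension with the same reals in which some club $C$
is disjoint from $E$. It has the same $\omega_1$ and the same bounded
subsets of $\omega_1$. So the sets $C\cap(\alpha+1)$, for $\alpha\in C$,
form an uncountable chain in the original $T_S$. Their images form an
uncountable chain in $T$. \fin

\section{Independence Results}

We begin with the easy half.

\begin{theorem}[Mekler and Shelah]
If ZFC is consistent, then so is ZFC $+$ GCH $+$ ``there is no canary
tree''.
\end{theorem}

\proof Let $W$ be obtained from a model of GCH by adding $\aleph_2$ Cohen
subsets of $\omega_1$ with countable conditions. Then $W$ satisfies GCH.
In $W$ let $T$ be a tree on the set $\omega_1$ without uncountable
branches. By the $\aleph_2$-c.c.\ we can write $W=M[S]$, where $T\in M$
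and $S$ is a Cohen subset of $\omega_1$ over $M$. By genericity, $S$ and
$\omega_1\setminus S$ are stationary in $W$.

Over $M$, consider the forcing which adds $S$ and then forces with $T_S$.
It has a dense subset consisting of the pairs $(x,c)$ in which $c$ is a
nonempty countable closed set, $x\colon\max c+1\to2$, and $x$ has value
$1$ on $c$. This subset is countably closed: given a strictly descending
sequence, take unions, add the supremum to $c$, and give it the value
$1$. A countably closed forcing adds no reals. Nor does it give $T$ an
uncountable branch, since otherwise a descending $\omega_1$-sequence of
conditions deciding successive nodes of the branch would produce an
uncountable chain in $M$. Thus forcing with $T_S$ over $W$ makes
$\omega_1\setminus S$ non-stationary, adds no reals, and adds no
uncountable branch to $T$. So $T$ is not a canary tree in $W$. \fin

For the other half we use the following theorems of Shelah
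(\cite[Chapter~III, \S\S3--4]{Sh}; see also \cite[\S2]{Ab}). Assume CH.
Let $\langle\oP_i,\dot Q_j\colon i\leq\lambda,\ j<\lambda\rangle$ be a
countable support iteration, where $\lambda\leq\omega_2$ and each
$\dot Q_j$ is forced to be proper and of size at most $\aleph_1$. Write
$G_i$ for the generic filter on $\oP_i$.
\begin{enumerate}
\item[(I)] Each $\oP_i$ is proper, and $\oP_\lambda/G_i$ is proper in
$V[G_i]$. In particular, stationary subsets of $\omega_1$ in $V[G_i]$
remain stationary in $V[G_\lambda]$.
\item[(II)] $\oP_\lambda$ has the $\aleph_2$-c.c. For $i<\omega_2$,
$\oP_i$ preserves CH and has a dense subset of size at most $\aleph_1$.
\end{enumerate}

Below, $N$ is always a countable elementary submodel of ${\rm H}(\kappa)$
for a large regular $\kappa$. An {\em $N$-generic sequence} for a poset
in $N$ is an $\omega$-sequence of successively stronger conditions from
$N$ which meets every dense open set belonging to $N$.

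\begin{theorem}
Every model of GCH has a forcing extension, with the same cardinals and
the same reals, in which GCH holds and some ladder system tests
stationarity. Hence, if ZFC is consistent, so is ZFC $+$ GCH $+$ ``there
is a canary tree''.
\end{theorem}

\proof Given a ladder system $\bar L$ and a set $E\se\omega_1$, let
$Q(E)$ consist of the countable closed sets $d\se\omega_1$ such that
every $L_\varepsilon$ contained in $d$ meets $E$. A condition is
strengthened by end-extending it. We need two observations.
\begin{enumerate}
\item[(1)] If $d\in Q(E)$ and $\sup d<\beta<\omega_1$, then
$d\cup\{\beta\}\in Q(E)$.
\item[(2)] Suppose $d_0,d_1,\ldots$ are successively stronger conditions
whose union is a cofinal subset of a limit ordinal $\delta$. Put
$d=\bigcup_n d_n\cup\{\delta\}$. If $L_\delta\not\se d$, or if $L_\delta$
meets $E$, then $d$ is a condition extending every $d_n$.
\end{enumerate}
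The first holds because a ladder has no last element. The second holds
because any $L_\varepsilon\se d$ with $\varepsilon\neq\delta$ is bounded
below $\delta$, and so lies in some $d_n$. By (1), the union of a generic
filter on $Q(E)$ is a club $D$, and every $L_\varepsilon\se D$ meets $E$.

\begin{claim}
\label{proper}
For every $\bar L$ and $E$, the poset $Q(E)$ is proper.
\end{claim}

Let $N$ contain $Q(E)$ and a condition $d$, and put
$\delta=N\cap\omega_1$. Pick $\gamma\in L_\delta$ above $\sup d$, and
take an $N$-generic sequence starting with $d\cup\{\gamma+1\}$. Its union
is a cofinal subset of $\delta$, by (1), and omits $\gamma$. By (2) some
condition extends the whole sequence, and such a condition is
$N$-generic. \fin

Now assume GCH. We define a countable support iteration
$\oP=\oP_{\omega_2}$. Let $Q_0$ consist of the countable partial
functions on $\lim(\omega_1)$ which assign to each $\delta$ in their
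domain a ladder on $\delta$, ordered by extension. This poset is
countably closed, has size $\aleph_1$, and adds a ladder system $\bar L$.
For $0<i<\omega_2$ we choose a $\oP_i$-name $\dot E_i$ for a stationary
set, and let $\dot Q_i$ name $Q(\dot E_i)$, defined from $\bar L$. Under
CH, $Q(E)$ has size $\aleph_1$. So by Claim~\ref{proper} and induction,
(I) and (II) apply at every stage. In particular $\oP$ preserves
cardinals.

By (II), every subset of $\omega_1$ in the final model appears in some
$V[G_j]$ with $j<\omega_2$, and for each such $j$ a list of $\aleph_2$
names covers all subsets of $\omega_1$ in $V[G_j]$. By the usual
bookkeeping, assign each of these names to a stage $i>j$. Let $\dot E_i$
name the set assigned to stage $i$ if that set is stationary in $V[G_i]$,
and let it name $\omega_1$ in all other cases. A set which is stationary
in the final model is stationary in every intermediate model containing
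it, so it is one of the $E_i$. Hence (b) holds in the final model.

\begin{claim}
\label{guess}
Forcing with $\oP$ adds no reals and makes {\rm (a)} true.
\end{claim}

Let $p\in\oP$, let $\dot r$ name a function from $\omega$ to $2$, and let
$\dot C$ name a club. Take $N$ containing these objects, the iteration,
and the sequence of names $\dot E_i$. Put $\delta=N\cap\omega_1$, and fix
an $N$-generic sequence $p=p_0,p_1,\ldots$ for $\oP$. The support of each
$p_n$ is a subset of $N$. Enumerate the nonzero elements of
$N\cap\omega_2$ as $\{i_k\colon k<\omega\}$.

By (I), each $\dot C\cap\dot E_{i_k}$ is forced to be unbounded in
$\omega_1$. So for every $\beta<\delta$ some $p_n$ decides its least
element above $\beta$. The value decided belongs to $N$, and is therefore
below $\delta$. We can thus choose $\gamma_0<\gamma_1<\cdots$ cofinal in
$\delta$ so that
\begin{equation}
\tag{$*$}
\mbox{for each $k$, some $p_n$ forces }
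\gamma_k\in\dot C\cap\dot E_{i_k}.
\end{equation}
Let $\ell=\{\gamma_k\colon k<\omega\}$. Define $q$, with support
$N\cap\omega_2$, by
$$q(0)=\bigcup_n p_n(0)\cup\{(\delta,\ell)\},\qquad
q(i_k)=\mbox{a name for }\bigcup_n p_n(i_k)\cup\{\delta\}.$$

We check by induction on $i\leq\omega_2$ that $q\rest i$ is a condition
extending every $p_n\rest i$. For $i=1$ this holds because the domain of
each $p_n(0)$ is contained in $\delta$. Limit stages and coordinates
outside $N$ are immediate. It remains to pass from $i$ to $i+1$ when
$i=i_k$.

Let $G_i$ be generic with $q\rest i\in G_i$, so that every $p_n\rest i$
is in $G_i$. Any fact about the values of $\oP_i$-names which is decided
by $p_n$ is already decided by $p_n\rest i$, and so holds in $V[G_i]$.
The values $d_n$ of the names $p_n(i)$ are successively stronger
conditions in $Q(E_i)$. For each $n$ some $p_m$ decides $\sup p_n(i)$,
and the value is in $N$, so $d_n\se\delta$. For each $\beta<\delta$, (1)
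and genericity give an $m$ such that $p_m$ forces $\sup p_m(i)>\beta$.
Hence $\bigcup_n d_n$ is a cofinal subset of $\delta$. Also
$L_\delta=\ell$, and $\gamma_k\in\ell\cap E_i$ by $(*)$. By (2),
$\bigcup_n d_n\cup\{\delta\}$ is a condition in $Q(E_i)$ extending every
$d_n$. This completes the induction.

So $q$ extends every $p_n$. It therefore decides all values of $\dot r$,
and by $(*)$ it forces $L_\delta=\ell\se\dot C$. Since $p$ was arbitrary,
the claim follows. \fin

Thus $\bar L$ tests stationarity in the final model. CH holds there
because no reals are added. Since $\oP$ has the $\aleph_2$-c.c.\ and a
dense subset of size $\aleph_2$, counting names gives $2^\mu=\mu^+$ for
every $\mu\geq\aleph_1$ as well. Theorem~\ref{criterion} now supplies the
canary tree. \fin

The two claims use the two alternatives in (2). In Claim~\ref{proper} the
ladder on $\delta$ is given in advance, and the club steps over one of
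its points. In Claim~\ref{guess} the ladder is chosen last, and it spends
one point on each of the countably many stationary sets $E_i$ with
$i\in N$.

\end{document}
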